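\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Single-Measurement Recovery of a Medium and Its Relaxation Law in a Wave Equation with Principal Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

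\begin{document}
\maketitle

\begin{abstract}
We consider a wave equation in $\R^n$, $n\ge2$, whose density, anisotropic stiffness and principal memory kernel $K(x,t)$ are smooth and unknown in a bounded region. One wave is excited by a known sample of a Gaussian initial displacement. It is recorded for a finite time $T$ on an arbitrarily small open set outside that region. With probability one, and simultaneously for all media, the record determines the density, the stiffness and the Taylor series of $K$ at $t=0$ wherever the travel time $d(x)$ to the receivers is less than $T$. Suppose that $K$ is the sum of a kernel analytic in time and finitely many products $q_l(x)k_l(t)$ with unknown, merely smooth factors. Then the record determines $K$ throughout $\{t+d(x)<T\}$, and no information on $K$ outside this region is present in the data. No convexity or nontrapping condition is imposed. The density, the stiffness and the Taylor coefficients obey H\"older estimates with every exponent below one. A counterexample shows that the structural condition on $K$ cannot be dropped. The part of the kernel that is flat at $t=0$ is recovered by combining an estimate for modulated kernels with a determinant argument in the convolution algebra.
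\end{abstract}

\tableofcontents

\section{Introduction}

A viscoacoustic material is described by its density, its instantaneous stiffness and its relaxation law. In an experiment none of the three is known in advance. This paper asks how much of them one wave can reveal.

Let $D\subset\R^n$, $n\ge2$, be a bounded open set, and let $T>0$. We consider
\begin{equation}\label{eq:memory}
\begin{cases}
\rho(x)u_{tt}-\diver(a(x)\nabla u)+\displaystyle\int_0^t\diver\bigl(K(x,t-\tau)\nabla u(x,\tau)\bigr)\dd\tau=0
&\text{in }\R^n\times(0,T),\\[1mm]
u(\cdot,0)=f,\qquad u_t(\cdot,0)=0.
\end{cases}
\end{equation}
Here $\rho$ is positive, $a$ is a positive definite matrix and $K$ is a symmetric matrix. Outside $D$ we have $\rho=1$, $a=I$ and $K=0$. The receivers occupy a nonempty bounded open set $W$ with $\overline W\cap\overline D=\emptyset$. The inverse problem is to find $(\rho,a,K)$ from
\begin{equation}\label{eq:data}
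u|_{W_T},\qquad W_T=W\times(0,T),
\end{equation}
for one initial displacement $f$ chosen independently of the medium.

\subsection*{Related work}

Our starting point is the theorem of Diao and Durdiev \cite{DD}. They take $n=3$, $\rho=1$, $a=I$ and $K=\beta e^{-\beta t}q(x)I$ with known $\beta$. They prove H\"older stability for $q$ from the lateral Cauchy data of one wave whose initial displacement is affine near $\overline D$. Their proof belongs to the Carleman method of Bukhgeim and Klibanov \cite{BK}, as do the earlier viscoelastic results \cite{LMR,RY,BO}. In these works the temporal factor of the kernel and the background medium are known, and a pseudoconvex weight is required. In the opposite direction, Janno and von Wolfersdorf \cite{JW} recover temporal factors when the spatial factors are known.

More has been obtained from infinitely many measurements. Romanov \cite{Rom} and Covi, de Hoop and Salo \cite{CHS} determine the wave speed and the Taylor series of the kernel at $t=0$, assuming a simple metric or a convex foliation. Grebnev and Stefanov \cite{GS} obtain a counterpart for weakly singular kernels. They point out that perturbations flat at $t=0$ do not enter the high-frequency expansion at any order. For the recovery of general kernels from a Dirichlet-to-Neumann operator, see \cite{Dy}, where the memory is of lower order, and \cite{Ja}.

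The idea of packing many experiments into one rough source is taken from work on equations without memory. Helin, Lassas and Oksanen recover the scattering relation from a pseudorandom source \cite{HLO12} and from white noise \cite{HLO14}. Feizmohammadi and Kian \cite{FK} recover a potential from one designed source. Random inputs are also the subject of the recent preprint \cite{Rand}. Interior point sources determine a wave speed without geometric assumptions in \cite{ISTU}.

\subsection*{Results and proof strategy}

Theorem~\ref{thm:main} determines the density, the stiffness and the relaxation law together from the single record \eqref{eq:data}. For kernels $\sum_l q_l(x)k_l(t)$, the number of terms and all the factors are unknown, and the $k_l$ need not be analytic. The theorem therefore reaches beyond the Taylor series obtained from many measurements in \cite{Rom,CHS}. It holds in the optimal space--time region and permits trapped rays. Theorem~\ref{thm:stability} gives stability, and Theorem~\ref{thm:counter} shows that an arbitrary smooth kernel is not determined.

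The proof has three parts. First, the data are invariant under convolution in time, so we may replace the difference of two media by a modulated kernel $e^{i\omega t}Q(x,t)$ with a smooth profile $Q$. If the response of this kernel to one Gaussian sample is small, then its response operator is close to an operator of low rank (Lemma~\ref{lem:sample}). The proof balances metric entropy against a small-ball probability, as in the embedding theorem of Hunt and Kaloshin \cite{HK}.

Second, many disjoint progressing waves along a minimizing geodesic turn this low-rank property into a pointwise bound for $Q$ (Proposition~\ref{prop:key}). This gives the density, the stiffness and the Taylor series.

Third, for a difference $\sum_l q_lk_l$ the data take the form $\sum_l k_l*z_l$. The $k_l$ may be flat, so their high frequencies carry no usable information. We apply the pointwise bound instead to the convolution minors of the responses $z_l$. It shows that a determinant formed from the $z_l$ starts at the earliest time allowed by finite speed of propagation. Cramer's rule and Titchmarsh's theorem then give the $k_l$ (Proposition~\ref{prop:independence}).

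Section~\ref{sec:setting} states the results and Section~\ref{sec:forward} treats the forward problem. The three parts occupy Sections~\ref{sec:random}--\ref{sec:det}. The theorems are proved in Section~\ref{sec:proofs}.

\paragraph{Notation.}
Functions of time are extended by zero to $t<0$, and $*$ is convolution in time. The pairing $\ip{v}{w}=\int vw\dd x$ is bilinear, and $\top$ denotes the corresponding transpose. Sobolev spaces are taken over $\R^n$, and $C_tH^s=C([0,T];H^s)$. Repeated spatial indices are summed. For $\varphi\in C_c^\infty((0,\infty))$ and $\omega\in\N$ we write $\varphi_\omega(t)=e^{i\omega t}\varphi(t)$. Constants $C$ never depend on $\omega$.

\section{Problem setting and main results}\label{sec:setting}

A \emph{medium} is a real triple $\m=(\rho,a,K)$ as above, with $\rho,a$ smooth on $\R^n$ and $K$ smooth on $\R^n\times[0,T]$. No sign condition is placed on $K$. A set of media is \emph{bounded} if $\rho,\rho^{-1},a,a^{-1}$ and $K$ are bounded on it in every $C^\mu$ norm.

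We denote by $\mathcal K$ the vector space of kernels
\begin{equation}\label{eq:class}
K^{\rm an}(x,t)+\sum_{l=1}^Lq_l(x)k_l(t),
\end{equation}
where $L$ is finite but arbitrary, all functions are smooth, and $K^{\rm an}(x,\cdot)$ is real analytic on $[0,T]$ for each $x$. The $q_l$ are symmetric matrices and the $k_l$ are scalars. This class contains every separable kernel. It also contains every extended Maxwell kernel $\sum_lK_l(x)e^{-\beta_l(x)t}$ with variable relaxation rates.

\subsection{The single-measurement setting}

Fix a real $f_0\in H^4$, an integer $p>4+n/2$, and a real $\chi\in C_c^\infty(\R^n)$ without zeros on $\overline D$. The operator $S=\chi(1-\Delta)^{-p/2}$ is Hilbert--Schmidt from $L^2$ to $H^4$. Let $(e_j)$ be a real orthonormal basis of $L^2$ and let $X_j$ be independent standard Gaussian variables. The excitation is
\begin{equation}\label{eq:f}
f=f_0+\sum_jX_jSe_j.
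\end{equation}
The series converges almost surely in $H^4$. One sample $f$ is drawn and then used for all media. Since $\chi$ may be multiplied by a small constant, $f$ can be an arbitrarily small perturbation of any $f_0$, including the affine displacement of \cite{DD}.

For two media $\m_1,\m_2$, let $u_1,u_2$ be the solutions of \eqref{eq:memory} with this $f$, and put
\[
\delta_T=\norm{u_1-u_2}_{L^2(W_T)}.
\]

\subsection{Travel time geometry and the main theorems}

Let $d_\m(x)$ be the distance from $x$ to $W$ in the complete Riemannian metric $\rho a^{-1}$. When two media are compared, $d$ means $d_{\m_1}$. For $0<T'\le T$ set
\[
\mathcal I_{T'}=\{(x,t):t\ge0,\ t+d(x)<T'\}.
\]

\begin{theorem}\label{thm:main}
With probability one, the following holds for all pairs of media $\m_1,\m_2$ such that $u_1=u_2$ in $W_T$.
\begin{enumerate}
\item[\rm(i)] On the set $\{d<T\}$ one has $\rho_1=\rho_2$, $a_1=a_2$ and $\partial_t^jK_1(\cdot,0)=\partial_t^jK_2(\cdot,0)$ for all $j\ge0$.
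\item[\rm(ii)] If $K_2-K_1\in\mathcal K$, then $K_1=K_2$ in $\mathcal I_T$.
\end{enumerate}
\end{theorem}

The exceptional null set does not depend on the media. The regions are optimal. By Proposition~\ref{prop:direct} below, changing $\rho$ and $a$ outside $\{d<T\}$, or $K$ outside $\mathcal I_T$, does not change the data.

\begin{theorem}\label{thm:stability}
With probability one, the following holds. Let $\mathcal A$ be a bounded set of media with $\sup_{\m\in\mathcal A}\max_{\overline D}d_\m<T$. For all integers $j,\mu\ge0$ and every $\kappa\in(0,1)$ there is $C>0$, which may depend on the sample $f$, such that for all $\m_1,\m_2\in\mathcal A$,
\begin{equation}\label{eq:stability}
\norm{\rho_1-\rho_2}_{C^\mu}+\norm{a_1-a_2}_{C^\mu}+\norm{\partial_t^j(K_1-K_2)(\cdot,0)}_{C^\mu}\le C\delta_T^{\kappa}.
\end{equation}
\end{theorem}

The next theorem shows that part (ii) is false for unrestricted smooth kernels.

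\begin{theorem}\label{thm:counter}
Let $n=3$ and $\m_1=(1,I,0)$. Let $f\in H^4$ be any real function with $\nabla f(y)\ne0$ at some $y\in D$ such that $d(y)<T/2$. Then there is a medium $\m_2=(1,I,K)$ with $K\not\equiv0$ in $\mathcal I_T$ and $u_1=u_2$ in $(\R^3\setminus D)\times(0,T)$.
\end{theorem}

\begin{remark}
Let $\Omega\supset\overline D$ be a smooth bounded domain and let $W$ be an exterior collar of $\partial\Omega$. Outside $\Omega$, the difference $u_1-u_2$ is a free wave with zero initial data. Hence $\delta_T\le C\norm{u_1-u_2}_{L^2(\partial\Omega\times(0,T))}$ by the $L^2$ estimate for the Dirichlet problem \cite{LLT}. Theorems~\ref{thm:main} and~\ref{thm:stability} therefore hold with one Dirichlet trace as data.
\end{remark}

\begin{remark}
Some roughness of $f$ is necessary for part (i). Suppose that $f\in C_c^\infty$ and $\zeta\partial_1f\not\equiv0$ for some $\zeta\in C_c^\infty(D)$. Put $v=(\partial_2u,-\partial_1u,0,\dots,0)$ and $K'_{ij}=\zeta\,\partial_t(v_i*v_j)$. Convolution is commutative, so $K'*\nabla u=0$. The kernels $K$ and $K+K'$ thus produce the same wave, although $K'(\cdot,0)\not\equiv0$.
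\end{remark}

\begin{remark}
The theorem of \cite{DD} is not a special case of ours, since it allows $W^{5,\infty}$ coefficients and uses a smooth explicit excitation. As there, our excitation is known and extends over the unknown region. We do not treat weakly singular kernels, and we claim no stability for the flat part of $K$.
\end{remark}

\section{The forward problem}\label{sec:forward}

Dividing \eqref{eq:memory} by $\rho$ gives $\cP u=0$, where
\[
\cP=\partial_t^2+A-B*,\qquad A=-\rho^{-1}\diver(a\nabla\,\cdot\,),\qquad B(t)=-\rho^{-1}\diver(K(t)\nabla\,\cdot\,).
\]
Transposing $A$ and $B(t)$ gives $\cP^\top=\rho\,\cP\rho^{-1}$.

\begin{proposition}\label{prop:direct}
Let $s\ge1$ be an integer, $f\in H^s$ and $F\in L^1(0,T;H^{s-1})$. The problem $\cP u=F$, $u(0)=f$, $u_t(0)=0$ has a unique solution in $C_tH^s\cap C_t^1H^{s-1}$, and
\begin{equation}\label{eq:energy}
\norm{u}_{C_tH^s}+\norm{u_t}_{C_tH^{s-1}}\le C\bigl(\norm f_{H^s}+\norm F_{L^1(0,T;H^{s-1})}\bigr).
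\end{equation}
The constant depends only on $s$, $T$ and bounds for finitely many derivatives of $\rho^{\pm1},a^{\pm1},K$. If $f=0$ and $F=0$ in $\mathcal I_{T'}$, defined with $d=d_\m$, then $u=0$ in $\mathcal I_{T'}$. The same statements hold for $\cP^\top$.
\end{proposition}

\begin{proof}
Let $\Lambda=(A+1)^{1/2}$ in $L^2(\rho\dd x)$. By elliptic regularity its Sobolev scale is $H^s$. The problem is equivalent to
\[
u(t)=\cos(t\Lambda)f+\int_0^t\Lambda^{-1}\sin((t-\tau)\Lambda)\,(F+u+B*u)(\tau)\dd\tau.
\]
After an integration by parts, the contribution of $B*u$ is
\[
\Lambda^{-2}\int_0^t\bigl(1-\cos((t-\tau)\Lambda)\bigr)\bigl(B(0)u+B'*u\bigr)(\tau)\dd\tau.
\]
Its $H^s$ norm, and the $H^{s-1}$ norm of its time derivative, are at most $C\int_0^t\norm{u(\tau)}_{H^s}\dd\tau$. Picard iteration and Gronwall's inequality give existence, uniqueness and \eqref{eq:energy}.

If $v=0$ in $\mathcal I_{T'}$, then $B*v=0$ there. Finite speed of propagation for $\partial_t^2+\Lambda^2$ therefore shows that every Picard iterate vanishes in $\mathcal I_{T'}$ when $f=0$ and $F=0$ there.
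\end{proof}

We shall use two identities. Suppose that $u$ is as in Proposition~\ref{prop:direct} and that $\cP^\top U=g$ with zero initial data. Two integrations by parts in time give
\begin{equation}\label{eq:reciprocity}
\int_0^T\ip{u(t)}{g(T-t)}\dd t=\ip{f}{U_t(T)}+\int_0^T\ip{F(t)}{U(T-t)}\dd t.
\end{equation}
If $V$ is smooth and vanishes near $t=0$, then for every integer $\ell\ge0$,
\begin{equation}\label{eq:taylor}
\cP^\top\partial_t^\ell V=\partial_t^{\ell+2}V+A^\top\partial_t^\ell V-\sum_{j<\ell}B^{(j)}(0)^\top\partial_t^{\ell-1-j}V-(B^{(\ell)})^\top*V.
\end{equation}

\section{Modulated kernels and the random excitation}\label{sec:random}

A \emph{profile} is a family of differential operators
\[
Q(t)=\mathsf G^{ij}(x,t)\partial_i\partial_j+\mathsf b^i(x,t)\partial_i,\qquad t\le T.
\]
Its coefficients are smooth and complex valued, $\mathsf G$ is symmetric, and they vanish for $x\notin D$ and for $t\le0$. We write $|Q|=|\mathsf G|+|\mathsf b|$. A set of profiles is \emph{bounded} if the coefficients are bounded in every $C^\mu$ norm.

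Given $\theta=(\m_1,\m_2,Q)$ and $\omega\in\N$, put $Q_\omega(t)=e^{i\omega t}Q(t)$. Define the \emph{response operator} $E=E_{\theta,\omega}$ by
\begin{equation}\label{eq:E}
Ef=v|_{W_T},\qquad \cP_1v=Q_\omega*u_2,\qquad v(0)=v_t(0)=0,
\end{equation}
where $u_2$ solves \eqref{eq:memory} in the medium $\m_2$ with displacement $f$.

The response operator has the following dual description. Let $g$ be smooth and supported in $W\times(0,T]$. Let $U^g$ and $Z^g$ solve, with zero initial data,
\begin{equation}\label{eq:UZ}
\cP_1^\top U^g=g,\qquad \cP_2^\top Z^g=Q_\omega^\top*U^g.
\end{equation}
Both are smooth and vanish near $t=0$, and $Z^{\partial_tg}=\partial_tZ^g$. Applying \eqref{eq:reciprocity} in each medium gives
\begin{equation}\label{eq:dual}
\int_0^T\ip{Ef(t)}{g(T-t)}\dd t=\ip{f}{\partial_tZ^g(T)}.
\end{equation}

\begin{lemma}\label{lem:sample}
With probability one, the sample \eqref{eq:f} has the following property. For every bounded set of triples $\theta$ and every $N$ there are $C$ and $\omega_0$ such that, for each $\theta$ in this set and each $\omega\ge\omega_0$, some complex subspace $\mathcal V\subset L^2(W_T)$ of dimension at most $\omega^{1/16}$ satisfies
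\begin{equation}\label{eq:lowrank}
\dist(ESv,\mathcal V)\le\sigma\norm v_{L^2}\quad\text{for all real }v\in L^2,\qquad
\sigma=\norm{Ef}_{L^2(W_T)}+C\omega^{-N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta_{\mu,M}$ be the set of triples for which $\rho_i^{\pm1},a_i^{\pm1},K_i$ and the coefficients of $Q$ have $C^\mu$ norm at most $M$. Fix $N$, and take $\mu$ so large that $N(n+1)/(\mu-2)\le1/32$ and that \eqref{eq:energy} is uniform on $\Theta_{\mu,M}$ for $s\le3$. Every bounded set lies in $\Theta_{\mu,M}$ for some $M\in\N$. It therefore suffices to treat one pair $(N,M)$.

For $\theta,\theta'\in\Theta_{\mu,M}$ and all $\omega$,
\begin{equation}\label{eq:lip}
\norm{(E_{\theta,\omega}-E_{\theta',\omega})\widetilde f}_{L^2(W_T)}\le C\norm{\theta-\theta'}_{C^2}\norm{\widetilde f}_{H^3},\qquad\widetilde f\in H^3.
\end{equation}
Indeed, \eqref{eq:energy} bounds the fields $u_2$ and $v$ of \eqref{eq:E} in $C_tH^3$ and $C_tH^2$. Subtracting the equations and using \eqref{eq:energy} again bounds $u_2-u_2'$ in $C_tH^2$, and then $v-v'$ in $C_tH^1$, by the right side of \eqref{eq:lip}.

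A ball of $C^\mu$ on a box in $\R^{n+1}$ can be covered by $\exp(C\eps^{-(n+1)/(\mu-2)})$ balls of radius $\eps$ in $C^2$ \cite{KT}. Thus $\Theta_{\mu,M}$ contains a deterministic $\omega^{-N}$-net $\mathcal N_\omega$ for the $C^2$ norm with at most $\exp(C\omega^{1/32})$ elements.

Put $J=\lfloor\omega^{1/16}\rfloor$, fix $\theta'\in\mathcal N_\omega$ and write $E'=E_{\theta',\omega}$. Regard $E'S$ as a compact operator between real Hilbert spaces. Let $\sigma_1\ge\sigma_2\ge\cdots$ be its singular values and $\psi_j$ its left singular vectors. If $\sigma_J>0$, the components of $E'f$ along $\psi_1,\dots,\psi_J$ are $c_j+\sigma_jY_j$, with constants $c_j$ and independent standard Gaussian variables $Y_j$. The inequality $\norm{E'f}<\sigma_J$ confines each $Y_j$ to an interval of length two. Hence
\[
\mathbb P\bigl(\norm{E'f}<\sigma_J\bigr)\le(2/\pi)^{J/2}.
\]
This is trivially true when $\sigma_J=0$. Since $\sum_\omega\exp(C\omega^{1/32})(2/\pi)^{J/2}<\infty$, the Borel--Cantelli lemma shows that, almost surely, $\sigma_J\le\norm{E'f}$ for all large $\omega$ and all $\theta'\in\mathcal N_\omega$.

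Given $\theta$, choose a nearest $\theta'\in\mathcal N_\omega$. Let $\mathcal V$ be the complex span of those $\psi_j$ with $j<J$ and $\sigma_j>0$. Then $\dist(E'Sv,\mathcal V)\le\sigma_J\norm v_{L^2}$. Applying \eqref{eq:lip} to $Sv$ and to $f$ gives \eqref{eq:lowrank}.
\end{proof}

From now on, except in Subsection~\ref{sec:counter}, $f\in H^4$ is a fixed sample with the property in Lemma~\ref{lem:sample}. The rest of the argument is deterministic. Inserting $Sv$ in \eqref{eq:dual} and using \eqref{eq:lowrank}, we obtain
\begin{equation}\label{eq:dual-small}
\norm{\chi\,\partial_tZ^g(T)}_{H^{-p}}\le2\sigma\norm g_{L^2(W_T)}
\quad\text{if }\int_0^T\ip{\psi(t)}{g(T-t)}\dd t=0\text{ for all }\psi\in\mathcal V.
\end{equation}

\section{Progressing waves and the modulated estimate}\label{sec:waves}

\subsection{Ray tubes}

\begin{lemma}\label{lem:tube}
Fix a medium, a point $y\in\overline D$ and $T_1\le T$ with $d(y)<T_1$. There is a nonempty relatively open subset $\Xi$ of the ellipsoid $\{\xi:a(y)\xi\cdot\xi=\rho(y)\}$ with the following property. For each $\xi\in\Xi$ there are $R,\eta>0$, a ball $\Sigma\subset\R^{n-1}$ centered at $0$, and an embedding
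\[
X:(-2\eta,R+2\eta)\times\Sigma\to\R^n,
\]
smooth up to the boundary, such that the function $\phi$ defined by $\phi(X(r,z))=r$ satisfies
\begin{gather*}
a\nabla\phi\cdot\nabla\phi=\rho,\qquad\partial_rX=\rho^{-1}a\nabla\phi,\qquad X(R,0)=y,\qquad\nabla\phi(y)=\xi,\\
X\bigl((-2\eta,\eta)\times\Sigma\bigr)\subset W,\qquad R+4\eta<T_1.
\end{gather*}
\end{lemma}

\begin{proof}
Join a point $x_0\in W$ to $y$ by a minimizing geodesic of length less than $T_1$. Choose $x_1\in W$, $x_1\ne x_0$, on this geodesic. We use the standard facts on the cut locus in \cite[Chapter~13]{dC}. The point $x_1$ is not in the cut locus of $y$, and neither is any $x$ near $x_1$. By symmetry, $y$ is not in the cut locus of such an $x$.

Geodesic polar coordinates centered at $x$ are therefore defined near the segment from $x$ to $y$, with $x$ removed, and slightly beyond $y$. Shifting the radial variable by a small constant gives $X$. The two differential identities are Gauss's lemma. Since $\exp_y$ is a local diffeomorphism at the preimage of $x_1$, the covectors $\nabla\phi(y)$ fill an open subset of the ellipsoid as $x$ varies.
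\end{proof}

We call $X$ a \emph{tube}. On a tube we use the classical progressing wave expansion \cite[Chapter~VI]{CH}. Let $w$ be a smooth function supported in the interval
\begin{equation}\label{eq:window}
(T_1-R-\eta,\,T_1-R+\eta).
\end{equation}
Then $w(t-\phi)$ vanishes for $t\le\eta$. Apply \eqref{eq:taylor} to $\alpha(x)w(t-\phi(x))$ and collect the derivatives of $w$. The highest one drops out by the eikonal equation, and for each $\ell\ge0$ we find
\begin{equation}\label{eq:expansion}
\cP^\top\bigl[\alpha\,w^{(\ell)}(t-\phi)\bigr]=\sum_{j=1}^{\ell-1}(\mathsf L_j\alpha)\,w^{(\ell+2-j)}(t-\phi)+O\bigl(\norm\alpha_{C^2}\norm w_{C^2}\bigr).
\end{equation}
The $\mathsf L_j$ are differential operators of order at most two, independent of $\ell$ and $w$. The first is $\mathsf L_1=2\partial_r+\lambda(x)$ with $\lambda$ real. The remainder is linear in $w$, and differentiating it in $t$ replaces $w$ by $w'$.

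For $\alpha^*\in C_c^\infty(\Sigma)$, solve the transport equations
\begin{equation}\label{eq:transport}
\sum_{j=0}^i\mathsf L_{i+1-j}\alpha_j=0\quad(i\ge0),\qquad\alpha_0|_{r=0}=\alpha^*,\qquad\alpha_j|_{r=0}=0\quad(j\ge1).
\end{equation}
These are linear ordinary differential equations along the rays. Each $\alpha_j$ is linear in $\alpha^*$ and supported on the rays through the support of $\alpha^*$. Moreover,
\begin{equation}\label{eq:amplitudes}
\alpha_0=\alpha^\circ(x)\alpha^*(z)\ \text{ with }\alpha^\circ>0,\qquad\norm{\alpha_j}_{C^\mu}\le C\norm{\alpha^*}_{C^{\mu+2j}},
\end{equation}
where $\alpha^\circ$ does not depend on $\alpha^*$.

Choose a smooth $\vartheta$ with $\vartheta(r)=0$ for $r\le-\eta$ and $\vartheta(r)=1$ for $r\ge0$. Set
\begin{equation}\label{eq:Vg}
V=\sum_{j=0}^\ell\alpha_j\,w^{(\ell-j)}(t-\phi),\qquad g=[\cP^\top,\vartheta(\phi)]V.
\end{equation}
The source $g$ is supported in $W\times(0,T]$. For $t\le T_1$, the function $V$ vanishes where $\phi\ge R+\eta$, so $\vartheta(\phi)V$ extends by zero to $\R^n$. By \eqref{eq:expansion} and \eqref{eq:transport}, the function $\cP^\top(\vartheta(\phi)V)-g$ is then a sum of remainders. If $U^g$ is the exact solution with source $g$, then \eqref{eq:energy} gives
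\begin{equation}\label{eq:approx}
\sup_{t\le T_1}\norm{\partial_t^\ell\bigl(U^g-\vartheta(\phi)V\bigr)(t)}_{L^2}\le C\norm{\alpha^*}_{C^{2\ell+2}}\norm w_{C^{\ell+2}}.
\end{equation}

\subsection{The estimate for a modulated kernel}

Put $\nu=p+n+3$.

\begin{proposition}\label{prop:key}
Let $\m_1$ be a medium, $y\in\overline D$, $\mathcal O$ a neighborhood of $y$, and $\tau_0\ge0$ with $\tau_0+d(y)<T$. There is $\eps>0$ with the following property. Let $\m_2$ range over a bounded set of media, and let $Q$ range over a bounded set of profiles that vanish in $\mathcal O\times(-\infty,\tau_0]$. Then for every $N$ there is $C$ such that
\begin{equation}\label{eq:key}
|Q(x,\tau)|\le C\bigl(\omega^\nu\norm{E_{\theta,\omega}f}_{L^2(W_T)}+\omega^{-N}\bigr)
\end{equation}
for $|x-y|\le\eps$, $|\tau-\tau_0|\le\eps$ and all $\omega\in\N$. The estimate remains uniform when $\m_1$ ranges over a bounded subset of a sufficiently small $C^\infty$ neighborhood of the given medium.
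\end{proposition}

\begin{proof}
We may assume that $\omega$ is large. Put $T_1=T-\tau_0$, $h=\omega^{-1/4}$ and $F=(\mathsf G,\omega^{-1}\mathsf b)$. Let $\sigma$ and $\mathcal V$ be given by Lemma~\ref{lem:sample} with $N+\nu$ in place of $N$.

\medskip
\noindent\emph{Step 1: Choice of the tubes.}
Apply Lemma~\ref{lem:tube} to $\m_1$. Suppose that a quadratic form plus a linear form vanishes on $\Xi$. By analyticity the sum vanishes on the whole ellipsoid, and by parity both forms are zero. We can therefore select finitely many tubes such that
\begin{equation}\label{eq:elliptic}
|F(x,\tau)|\le C\max_{\text{tubes}}|\mathfrak s(x,\tau)|,\qquad\mathfrak s=-\mathsf G\nabla\phi\cdot\nabla\phi+i\omega^{-1}\mathsf b\cdot\nabla\phi,
\end{equation}
at $x=y$, for every profile. By continuity this also holds for $x$ near $y$.

Choose $\eps$ so that \eqref{eq:elliptic} holds on the closed ball of radius $3\eps$ about $y$. We also require this ball to lie in $\mathcal O$, in $\{\chi\ne0\}$ and in the part $r>0$ of each tube, with $|\phi-R|+3\eps<\eta$ on it. Write
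\[
\mathcal R_\varrho=\{(x,\tau):|x-y|\le\varrho,\ |\tau-\tau_0|\le\varrho\}.
\]
Fix $\eps\le\varrho<\varrho'\le2\eps$, a point $(x_*,\tau_*)\in\mathcal R_\varrho$ and one of the tubes. Let $x_*=X(r_*,z_*)$.

\medskip
\noindent\emph{Step 2: Choice of the wave.}
Take nonnegative functions $\beta\in C_c^\infty((-1,1))$ and $\beta^*\in C_c^\infty(\{|z|<1/2\})$ with $\int\beta=1$ and $\beta^*(0)=1$. Let $\mathbf e$ be a unit vector in $\R^{n-1}$. For coefficients $\gamma_j\in\mathbb C$ set
\[
w(r)=e^{i\omega r}\beta\Bigl(\frac{r-(T-\tau_*-r_*)}h\Bigr),\qquad
\alpha^*(z)=\sum_{1\le j\le\omega^{1/8}}\gamma_j\,\beta^*\Bigl(\frac{z-z_*}h-j\mathbf e\Bigr).
\]
The support of $w$ lies in \eqref{eq:window}. The bumps in $\alpha^*$ are disjoint and lie within $C\omega^{-1/8}$ of $z_*$.

Fix a large integer $\ell$ and define $V,g$ by \eqref{eq:Vg} in the medium $\m_1$. Require that each of $g,\partial_tg,\dots,\partial_t^{\ell+1}g$ satisfy the orthogonality condition in \eqref{eq:dual-small}. This imposes at most $(\ell+2)\omega^{1/16}$ linear conditions on $\lfloor\omega^{1/8}\rfloor$ coefficients. For large $\omega$ there is a solution with $\max_j|\gamma_j|=1$. By \eqref{eq:amplitudes},
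\begin{equation}\label{eq:sizes}
\norm{\alpha_j}_{C^\mu}\le Ch^{-\mu-2j},\qquad\norm g_{C^\mu}\le C\omega^{\ell+1+\mu}.
\end{equation}

\medskip
\noindent\emph{Step 3: The upper bound.}
By \eqref{eq:dual-small} and \eqref{eq:sizes},
\[
\norm{\chi\,\partial_t^jZ^g(T)}_{H^{-p}}\le C\sigma\omega^{2\ell+2},\qquad1\le j\le\ell+2.
\]
Two applications of \eqref{eq:energy} give $\norm{Z^g}_{C_tL^2}\le C\norm{U^g}_{C_tH^2}\le C\omega^{\ell+2}$.

We have $Q_\omega^\top*\partial_t^\ell U^g=\cP_2^\top\partial_t^\ell Z^g$. Expand the right side by \eqref{eq:taylor} at $t=T$. The terms containing a time derivative of $Z^g$ are controlled by the first bound above, and the others by the second.

In $\mathcal O$ the profile vanishes for $\tau\le\tau_0$, so the left side at $t=T$ involves $U^g$ only at times $t\le T_1$. We may thus replace $U^g$ by $V$, using \eqref{eq:approx}. The right side of \eqref{eq:approx} is at most $Ch^{-2\ell-2}\omega^{\ell+2}\le C\omega^{3\ell/2+3}$. Consequently the function $Y=(Q_\omega^\top*\partial_t^\ell V)(T)$ satisfies
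\begin{equation}\label{eq:upper}
|\ip Y\Psi|\le C\bigl(\sigma\omega^{2\ell+2}+\omega^{3\ell/2+3}\bigr)\norm\Psi_{H^{p+2}}
\end{equation}
for all smooth $\Psi$ supported in $\{|x-y|<3\eps\}$.

\medskip
\noindent\emph{Step 4: The lower bound.}
Explicitly,
\[
Y(x)=\int e^{i\omega\tau}\Bigl[\partial_i\partial_j\bigl(\mathsf G^{ij}(x,\tau)\,\partial_t^\ell V(x,T-\tau)\bigr)-\partial_i\bigl(\mathsf b^i(x,\tau)\,\partial_t^\ell V(x,T-\tau)\bigr)\Bigr]\dd\tau.
\]
The integral may be taken over all $\tau\le T$, since $Q=0$ for $\tau\le0$. If $|x-x_*|\le C\omega^{-1/8}$, the integrand is supported in an interval of length $2h$ within $C\omega^{-1/8}$ of $\tau_*$.

The leading term comes from $\alpha_0$, with every derivative falling on the exponential in $w$. In it the oscillations in $\tau$ cancel. A derivative falling elsewhere gains at least $(h\omega)^{-1}=\omega^{-3/4}$. By \eqref{eq:sizes}, the term containing $\alpha_j$ gains $(h^2\omega)^{-j}=\omega^{-j/2}$. Freezing $\mathfrak s$ at $(x_*,\tau_*)$ gives, for these $x$,
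\begin{equation}\label{eq:leading}
Y(x)=(-1)^\ell\omega^{2\ell+2}h\,e^{i\omega(T-\phi(x))}\Bigl[\alpha_0(x)\,\mathfrak s(x_*,\tau_*)+O\bigl(\omega^{-1/8}\norm F_{C^2(\mathcal R_{\varrho'})}\bigr)\Bigr].
\end{equation}

Choose $j$ with $|\gamma_j|=1$ and put $x_j=X(r_*,z_*+hj\mathbf e)$. On a ball of radius $ch$ about $x_j$ we have $\overline{\gamma_j}\alpha_0\ge c>0$. Test \eqref{eq:leading} against $\Psi=e^{i\omega\phi}\Psi_0((x-x_j)/h)$, where $\Psi_0\ge0$ is a fixed nonzero bump supported in $\{|x|<c\}$. Since $\norm\Psi_{H^{p+2}}\le C\omega^{p+2}$ and $h^{-n-1}\le\omega^n$, comparison with \eqref{eq:upper} yields
\begin{equation}\label{eq:pointwise}
|\mathfrak s(x_*,\tau_*)|\le C\omega^{-1/8}\norm F_{C^2(\mathcal R_{\varrho'})}+C\omega^{\nu-1}\bigl(\sigma+\omega^{1-\ell/2}\bigr).
\end{equation}

\medskip
\noindent\emph{Step 5: Absorption.}
Take $\ell\ge2(N+\nu+1)$. Since $F$ is bounded in every $C^\mu$ norm, interpolation gives
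\[
\norm F_{C^2(\mathcal R_{\varrho'})}\le C\omega^{1/16}\norm F_{C^0(\mathcal R_{\varrho'})}+C\omega^{-N-1}.
\]
Together with \eqref{eq:elliptic} and \eqref{eq:pointwise}, this implies
\[
\norm F_{C^0(\mathcal R_\varrho)}\le C\omega^{-1/16}\norm F_{C^0(\mathcal R_{\varrho'})}+C\bigl(\omega^{\nu-1}\norm{Ef}_{L^2(W_T)}+\omega^{-N-1}\bigr).
\]
Iterate this inequality over $16(N+1)$ equal steps from $\varrho=\eps$ to $\varrho=2\eps$. As $|Q|\le C\omega|F|$, we obtain \eqref{eq:key}.

Finally, polar coordinates about a fixed center depend continuously on the metric. After a slight shrinking, the tubes persist for media near $\m_1$. The inequality \eqref{eq:elliptic} and the strict conditions on $\eps$ persist as well. All other constants involve finitely many derivatives of the data. This proves the last assertion.
\end{proof}

\section{Convolution independence of the responses}\label{sec:det}

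Fix two media. The \emph{depth} of a nonzero matrix field $q$ is $\inf\{d(x):q(x)\ne0\}$. Let $q_1,\dots,q_L$ be nonzero, smooth, real symmetric matrix fields that vanish outside $D$, and let $d_l$ be their depths. We call the family \emph{graded} if all $d_l<T$ and every nontrivial linear combination of fields with a common depth has that same depth. Define $z_l\in C_tL^2$ by
\begin{equation}\label{eq:z}
\cP_1z_l=\rho_1^{-1}\diver(q_l\nabla u_2),\qquad z_l(0)=\partial_tz_l(0)=0.
\end{equation}

\begin{proposition}\label{prop:independence}
Let $q_1,\dots,q_L$ be graded and let $k_l\in C([0,T])$. If $\sum_lk_l*z_l=0$ in $W_T$, then $k_l=0$ on $[0,T-d_l]$ for every $l$.
\end{proposition}

The proof uses the following form of Titchmarsh's theorem \cite{Ti}. If $v_1,v_2\in L^1(0,b)$ and $v_1*v_2=0$ on $(0,b)$, then there are $b_1,b_2\ge0$ with $b_1+b_2\ge b$ and $v_i=0$ almost everywhere on $(0,b_i)$.

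\begin{proof}
By Proposition~\ref{prop:direct}, $z_l=0$ in $W\times[0,d_l]$. Fix $\eps_1>0$ smaller than $T-\max_ld_l$ and than every gap between distinct depths. For $\psi\in L^2(W)$ set
\[
\zeta_l(t)=z_l(t+d_l)|_W,\qquad\zeta_l^\psi(t)=\ip{\zeta_l(t)}\psi,\qquad0\le t\le\eps_1.
\]
All convolutions of these functions are considered on $[0,\eps_1]$.

Consider a family of complex measures $c$ on $[0,\eps_1]$ that is bounded in total variation. We call it \emph{negligible} if there is $\eps\in(0,\eps_1]$ such that, for every $\varphi\in C_c^\infty((0,\infty))$ and every $N$,
\[
\sup_c\,\sup_{0\le t\le\eps}|c*\varphi_\omega(t)|=O(\omega^{-N})\qquad(\omega\to\infty).
\]
The Dirac mass at $0$ is not negligible.

\medskip
\noindent\emph{Step 1: Negligible responses have negligible coefficients.}
Let $\mathcal C$ be a family of $L$-tuples $(c_l)$ of measures, bounded in total variation. Suppose that
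\[
\Bigl\{\sum_lc_l*\zeta_l^\psi:\ (c_l)\in\mathcal C,\ \norm\psi_{L^2(W)}\le1\Bigr\}
\]
is negligible, with constant $\eps$. We claim that the family of all components $c_l$ is negligible.

Fix $\varphi$, put $t_l=T-\eps-d_l>0$, and define
\[
Q(t)=e^{-i\omega t}\sum_l(c_l*\varphi_\omega)(t-t_l)\,\rho_1^{-1}\diver(q_l\nabla\,\cdot\,).
\]
The function $e^{-i\omega t}(c_l*\varphi_\omega)(t)=\int e^{-i\omega s}\varphi(t-s)\dd c_l(s)$ is bounded in every $C^\mu$ norm. These profiles therefore form a bounded set as $\omega$ and $(c_l)$ vary. By \eqref{eq:E} and \eqref{eq:z},
\[
E_{\theta,\omega}f(t)=\sum_l(c_l*\zeta_l*\varphi_\omega)(t-T+\eps),\qquad0\le t\le T.
\]
Taking the supremum over $\psi$ in the hypothesis shows that $\norm{E_{\theta,\omega}f}_{L^2(W_T)}=O(\omega^{-N})$ for every $N$, uniformly on $\mathcal C$.

Let $r$ be one of the depths. Put $\tau_0=T-\eps-r$ and $\mathcal O=\{d<r+\eps\}$. The fields with $d_l>r$ vanish in $\mathcal O$, and those with $d_l\le r$ have $t_l\ge\tau_0$. Hence $Q=0$ in $\mathcal O\times(-\infty,\tau_0]$. In $\mathcal O\times[\tau_0,\tau_0+\eps]$ only the fields with $d_l=r$ contribute to $Q$.

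Every $y\in\mathcal O\cap D$ satisfies $\tau_0+d(y)<T$. By Proposition~\ref{prop:key} there is $\eps_y>0$, independent of $\varphi$, such that
\[
\sup_{0\le t\le\eps_y}\Bigl|\sum_{d_l=r}(c_l*\varphi_\omega)(t)\,q_l(y)\Bigr|=O(\omega^{-N})
\]
for every $N$, uniformly on $\mathcal C$. Because the family is graded, the fields with $d_l=r$ are linearly independent on $\mathcal O\cap D$, hence on a finite subset of it. This proves the claim.

\medskip
\noindent\emph{Step 2: The determinant starts at time zero.}
Let $\mathcal M_j$ be the family of all determinants
\[
\det\nolimits_*\bigl(\zeta_l^{\psi_i}\bigr)_{1\le i\le j,\ l\in I},\qquad I\subset\{1,\dots,L\},\quad|I|=j,\quad\norm{\psi_i}_{L^2(W)}\le1,
\]
in which products are convolutions. Let $\mathcal M_0$ consist of the Dirac mass. Each $\mathcal M_j$ is bounded in total variation.

Expansion along the last row writes an element of $\mathcal M_j$ as $\sum_lc_l*\zeta_l^{\psi_j}$. Here $c_l=0$ for $l\notin I$, and the remaining $c_l$ are cofactors, independent of $\psi_j$. Up to sign, every element of $\mathcal M_{j-1}$ occurs as a cofactor. By Step~1, if $\mathcal M_j$ is negligible, then so is $\mathcal M_{j-1}$. Since $\mathcal M_0$ is not negligible, neither is $\mathcal M_L$. In particular, for every $\eps\in(0,\eps_1]$ some element of $\mathcal M_L$ does not vanish identically on $[0,\eps]$.

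\medskip
\noindent\emph{Step 3: Cramer's rule.}
Let $s_l$ be the first point of the support of $k_l$, with $s_l=\infty$ if $k_l\equiv0$. Suppose that $\tau=\min_l(s_l+d_l)<T$, and put $b=\min(\eps_1,T-\tau)$. The functions $\widetilde k_l(t)=k_l(t+\tau-d_l)$ vanish for $t<0$. At least one of them has $0$ in its support. For $0\le t\le b$,
\[
\sum_l(\widetilde k_l*\zeta_l)(t)=\sum_l(k_l*z_l)(t+\tau)\big|_W=0.
\]
By Step~2, choose $\psi_1,\dots,\psi_L$ whose determinant $\mathsf D$ does not vanish identically on $[0,b/2]$. Pair the last identity with each $\psi_i$ and apply Cramer's rule in the commutative convolution algebra. This gives $\mathsf D*\widetilde k_l=0$ on $[0,b]$ for every $l$. Titchmarsh's theorem implies that every $\widetilde k_l$ vanishes on $(0,b/2)$, which is a contradiction. Hence $s_l\ge T-d_l$ for all $l$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

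\subsection{Proof of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:stability}}

Write $\widetilde A=A_2-A_1$ and $\widetilde B=B_2-B_1$. The difference $u_1-u_2$ has zero initial data and satisfies
\begin{equation}\label{eq:difference}
\cP_1(u_1-u_2)=\widetilde Au_2-\widetilde B*u_2.
\end{equation}
For $\varphi\in C_c^\infty((0,\infty))$, the profiles
\[
Q(t)=\varphi(t)\widetilde A-\int_0^te^{-i\omega s}\varphi(t-s)\widetilde B(s)\dd s
\]
form a bounded set as $\omega$ varies and the media range over a bounded set. Convolving \eqref{eq:difference} with $\varphi_\omega$ shows that $E_{\theta,\omega}f=\varphi_\omega*(u_1-u_2)|_{W_T}$. Thus $\norm{E_{\theta,\omega}f}_{L^2(W_T)}\le C\delta_T$.

Let $y\in\overline D$ with $d(y)<T$, and apply Proposition~\ref{prop:key} with $\tau_0=0$. With the resulting $\eps$, choose $\varphi=1$ near $t=\eps$. Integration by parts gives, coefficient by coefficient,
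\[
Q(\eps)=\widetilde A-\sum_{j<N}(i\omega)^{-j-1}\widetilde B^{(j)}(0)+O(\omega^{-N}).
\]
Use \eqref{eq:key} for $\omega=\omega_*,2\omega_*,\dots,(N+1)\omega_*$ and invert the Vandermonde system. For $j<N$ and all $\omega_*\in\N$, the coefficients satisfy
\begin{equation}\label{eq:coefficients}
|\widetilde A|+|\widetilde B^{(j)}(0)|\le C\omega_*^{j+1}\bigl(\omega_*^\nu\delta_T+\omega_*^{-N}\bigr)\qquad\text{on }\{|x-y|\le\eps\}.
\end{equation}

Suppose that $\delta_T=0$. Take $N>j+1$ and let $\omega_*\to\infty$. We find that $\widetilde A$ and all $\widetilde B^{(j)}(0)$ vanish on $\{d<T\}$. With $G=a/\rho$,
\begin{equation}\label{eq:A}
A=-G^{ij}\partial_i\partial_j-\bigl(\partial_iG^{ij}+G^{ij}\partial_i\log\rho\bigr)\partial_j.
\end{equation}
Hence $G_1=G_2$ and $\nabla\log\rho_1=\nabla\log\rho_2$ on $\{d<T\}$. Each point of this set is joined within it to $W$, where $\rho_1=\rho_2$. So $\rho_1=\rho_2$ and $a_1=a_2$ there. The second-order coefficient of $B^{(j)}(0)$ is $-\partial_t^jK(\cdot,0)/\rho$. This proves Theorem~\ref{thm:main}(i).

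For Theorem~\ref{thm:stability}, note that the closure of $\mathcal A$ is compact in $C^\infty$ and satisfies the same time condition. Cover $\overline{\mathcal A}\times\overline D$ by finitely many of the neighborhoods in Proposition~\ref{prop:key}. Then \eqref{eq:coefficients} holds on $\overline D$, uniformly for $\m_1,\m_2\in\mathcal A$. The cases $\delta_T=0$ and $\delta_T\ge1$ are clear. Otherwise choose $\omega_*=\lceil\delta_T^{-1/(N+\nu)}\rceil$. This gives
\[
\sup_{\R^n}\bigl(|\widetilde A|+|\widetilde B^{(j)}(0)|\bigr)\le C\delta_T^{(N-j-1)/(N+\nu)},
\]
and the exponent tends to one as $N\to\infty$. By interpolation with the a priori bounds, the coefficients are $O(\delta_T^\kappa)$ in every $C^\mu$ norm, for every $\kappa<1$. Formula \eqref{eq:A} then bounds $G_1-G_2$ and $\nabla\log(\rho_1/\rho_2)$. Since $\log(\rho_1/\rho_2)$ is supported in $\overline D$, the estimate \eqref{eq:stability} follows.\qed

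\subsection{Proof of Theorem~\ref{thm:main}(ii)}

Put $\mathcal U=\{d<T\}$ and write $\widetilde K=K_2-K_1$ in the form \eqref{eq:class}. Let $\mathcal Y_0$ be the finite-dimensional space spanned by the restrictions to $\mathcal U$ of its spatial factors. By part (i), every $\partial_t^jK^{\rm an}(\cdot,0)|_{\mathcal U}$ lies in $\mathcal Y_0$. By analyticity, each finite combination of point evaluations that annihilates $\mathcal Y_0$ also annihilates $K^{\rm an}(\cdot,t)$. Thus $\widetilde K(\cdot,t)|_{\mathcal U}\in\mathcal Y_0$ for all $t$.

If these restrictions are all zero, the proof is complete. Otherwise choose finitely many fields $\widetilde K(\cdot,t_i)$ whose restrictions form a basis of their span, and let $\mathcal Y$ be the span of the chosen fields. Every nonzero element of $\mathcal Y$ vanishes outside $D$ and has depth less than $T$. The elements of depth at least $r$, together with $0$, form a subspace that decreases with $r$. A basis adapted to this filtration is a graded family, which we now call $q_1,\dots,q_L$. In this basis,
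\[
\widetilde K(x,t)=\sum_lq_l(x)k_l(t),\qquad x\in\mathcal U,\quad0\le t\le T,
\]
with smooth $k_l$.

By part (i), \eqref{eq:difference} and \eqref{eq:z}, the function $\cP_1(u_1-u_2-\sum_lk_l*z_l)$ vanishes in $\mathcal U\times(0,T)$. Proposition~\ref{prop:direct} gives
\[
\sum_lk_l*z_l=u_1-u_2=0\qquad\text{in }W_T.
\]
By Proposition~\ref{prop:independence}, $k_l=0$ on $[0,T-d_l]$. Now let $(x,t)\in\mathcal I_T$. If $d(x)<d_l$, then $q_l(x)=0$. If $d(x)\ge d_l$, then $t<T-d_l$ and $k_l(t)=0$. Hence $\widetilde K(x,t)=0$.\qed

\subsection{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

Let $\Box=\partial_t^2-\Delta$, and let $u=u_1$ be the free wave. Since $f\in H^4(\R^3)$, it is bounded in $C^2(\R^3\times[0,T])$. After relabeling the axes, $\partial_1f\ne0$ on a closed ball of radius $4\eps$ about $y$ contained in $D$, with $\eps<1$. Let $u^{(j)}$ denote the spatial mollification of $u$ at scale $2^{-j}\eps$. Then
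\[
\norm{\nabla(u-u^{(j)})}_{L^\infty}\le C2^{-j},\qquad\norm{u^{(j)}}_{C^{\mu+2}}\le C_\mu2^{j\mu},
\]
and $|\partial_1u^{(j)}(\cdot,0)|\ge c>0$ on $\{|x-y|\le3\eps\}$.

All fields constructed below are smooth in $t$, vanish for $t\le T/2$, and are supported in $\{|x-y|\le3\eps\}$. We write $[F]_i=\max_{l\le i}\norm{\partial_t^lF}_{L^\infty}$. All operations commute with $\partial_t$, so constants in estimates between these seminorms do not depend on $i$.

\medskip
\noindent\emph{Step 1: Division by a mollified wave.}
For a smooth vector field $F$, define a symmetric kernel $M=\mathcal T_jF$ by
\[
M_{i1}*\partial_1u^{(j)}=F_i\quad(i=2,3),\qquad
M_{11}*\partial_1u^{(j)}=F_1-\sum_{i=2}^3M_{i1}*\partial_iu^{(j)},
\]
and $M_{22}=M_{23}=M_{33}=0$. After one differentiation in $t$, these are Volterra equations of the second kind with uniformly bounded kernels. Therefore
\begin{equation}\label{eq:division}
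\mathcal T_jF*\nabla u^{(j)}=F,\qquad[\mathcal T_jF]_i\le C[F]_{i+2},\qquad\norm{\mathcal T_jF}_{C^\mu}\le C_\mu2^{C_\mu j}\norm F_{C^{\mu+2}}.
\end{equation}

\medskip
\noindent\emph{Step 2: Smoothing a source.}
Let $\mathcal E=\delta(t-|x|)/(4\pi|x|)$. Put $\chi_j(x)=\chi_0(2^jx)$, where $\chi_0\in C_c^\infty(\{|x|<\eps\})$ equals one near $0$. Then
\[
\Box(\chi_j\mathcal E)=\delta_{(0,0)}+c_j(x)\,\delta(t-|x|)+\widetilde c_j(x)\,\delta'(t-|x|).
\]
The functions $c_j,\widetilde c_j$ are smooth, are supported in an annulus $|x|\sim2^{-j}$, and have derivatives of order $\mu$ bounded by $C_\mu2^{j(3+\mu)}$. Let $\mathcal E_j$ be space--time convolution with $\chi_j\mathcal E$, and let $\mathcal S_j$ be space--time convolution with the last two terms. Both enlarge spatial supports by at most $2^{-j}\eps$, and
\begin{equation}\label{eq:smoothing}
\Box\mathcal E_jF=F+\mathcal S_jF,\qquad[\mathcal S_jF]_i\le C[F]_{i+1},\qquad\norm{\mathcal S_jF}_{C^\mu}\le C_\mu2^{j\mu}[F]_{\mu+1}.
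\end{equation}
The last estimate holds because spatial derivatives fall only on $c_j$, $\widetilde c_j$ and the retarded time.

\medskip
\noindent\emph{Step 3: Iteration.}
Take $\zeta\in C_c^\infty(\{|x-y|<\eps\})$ with $\zeta(y)=1$. Let $M^0$ be the kernel whose only nonzero entry is $M^0_{22}=\zeta(x)\exp(-1/(t-T/2))$ for $t>T/2$. Define
\[
F^0=M^0*\nabla u,\qquad M^{j+1}=\mathcal T_j\mathcal S_jF^j,\qquad F^{j+1}=M^{j+1}*\nabla(u-u^{(j)}).
\]
The function $e^{-1/t}$ is of Gevrey order two, so $[F^0]_i\le C^{i+1}(i!)^2$. By \eqref{eq:division} and \eqref{eq:smoothing}, $[F^{j+1}]_i\le C2^{-j}[F^j]_{i+3}$. Hence
\[
[F^j]_i\le C^{i+j+1}\,2^{-j(j-1)/2}\bigl((i+3j)!\bigr)^2.
\]
For each fixed $i$ this decays faster than any power of $2^{-j}$. Using \eqref{eq:division} and \eqref{eq:smoothing} once more, we see that $K=\sum_jM^j$ converges in $C^\infty$. The series $v=\sum_j\mathcal E_jF^j$ converges uniformly.

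Since $M^{j+1}*\nabla u=\mathcal S_jF^j+F^{j+1}$, summation gives
\[
K*\nabla u=\sum_j(F^j+\mathcal S_jF^j)=\Box v.
\]
Both $K$ and $v$ vanish for $t\le T/2$, so $K*\nabla\diver v=0$ for $t\le T$. It follows that $u_2=u-\diver v$ solves \eqref{eq:memory} in the medium $(1,I,K)$. It has the regularity of Proposition~\ref{prop:direct}, because $\diver v$ is the causal free wave with source $\diver(K*\nabla u)\in C_tH^2$. It equals $u$ outside $D$.

Finally, $K_{22}=M^0_{22}$ is nonzero at $(y,t)$ for every $t>T/2$. As $d(y)<T/2$, some of these points lie in $\mathcal I_T$.\qed

\end{document}
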